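# Two random experiments suffice: minimax rates for Darcy's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a conductivity $f$ of Sobolev smoothness $s>1+d/2$ from $m$ solutions of $\nabla\cdot(f\nabla u_j)=h_j$, observed in white noise of level $n^{-1/2}$, when the experimenter chooses the boundary values. We determine the minimax $L_2$-rate for every $m$. Two experiments with Gaussian boundary values attain the rate $n^{-s/(2s+d+2)}$ in every dimension $d\ge2$, for arbitrary smooth sources and uniformly over Sobolev balls of any radius. No condition on the gradients of the solutions is needed, and no number of experiments does better. With one experiment and a positive source the optimal rate is $n^{-(s+1/2)/(2s+d+4)}$. For $d\ge3$ randomisation is essential: every fixed pair of experiments loses a logarithm, and every fixed single experiment loses a power of $n$. The upper bounds are attained by passing a conjugate Gaussian posterior distribution through a solution map built from linear least squares problems. The main tool is a spectral averaging inequality.

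## 1. Introduction

Let $\mathcal O\subset\mathbb R^d$, $d\ge2$, be a bounded, connected Lipschitz domain. We wish to recover a conductivity $f$ on $\mathcal O$ from $m$ experiments. In experiment $j$, a known source $h_j\in C^\infty(\bar{\mathcal O})$ and a boundary function $g_j\in H^{1/2}(\partial\mathcal O)$ produce the solution $u_{f,j}$ of
$$\nabla\cdot(f\nabla u_{f,j})=h_j\ \text{ on }\mathcal O,\qquad u_{f,j}=g_j\ \text{ on }\partial\mathcal O.\tag{1.1}$$
For independent Gaussian white noises $\dot{\mathbb W}_j$ on $L_2(\mathcal O)$, we observe
$$Y_j=u_{f,j}+n^{-1/2}\,\dot{\mathbb W}_j,\qquad j=1,\dots,m.\tag{1.2}$$
As is customary [9, 15], the conductivity is known near the boundary. We fix a compact set $\mathcal K\subset\mathcal O$ with non-empty interior and numbers $s>1+d/2$, $R>0$ and $f_{\min}\in(0,1)$, and set
$$\mathcal F=\{f=1+\theta:\ \operatorname{supp}\theta\subset\mathcal K,\ \|\theta\|_{H^s}\le R,\ f\ge f_{\min}\}.$$

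We call $g=(g_1,\dots,g_m)$ the *design*. It may be fixed, or drawn independently of the noise from a law that depends on neither $f$ nor $n$. A *Gaussian design* has the form
$$g_j=g_j^0+\sum_{k\ge1}\gamma_{jk}\psi_k,\qquad \gamma_{jk}\ \text{i.i.d. } N(0,1),\tag{1.3}$$
where the $g_j^0$ are arbitrary, the $\psi_k$ span a dense subspace of $H^{1/2}(\partial\mathcal O)$, and $\sum_k\|\psi_k\|_{H^{1/2}}^2<\infty$. Thus it can be an arbitrarily small perturbation of any given design.

Koers, Szabó and van der Vaart [11] treat non-linear problems of this type in two steps: conjugate Gaussian inference in a linear problem, followed by a deterministic solution map. For Darcy's equation they consider one experiment, and also $d$ source-free experiments whose gradients form an invertible matrix at every point. In terms of the smoothness $s$ of $f$, their rate is $n^{-(s-1)/(2s+d+2)}$ in both cases. They expect several measurements to allow a faster rate, and leave this open (Section 7 and Remark 7.5 of [11]).

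For one experiment with a positive source, the rate $n^{-(s-1)/(2s+d+2)}$ is also obtained in [16, 20]; see further [9, 15]. Reiß and Wang [17] have since found the minimax rate for one fixed experiment, up to logarithmic factors, on local classes around the constant conductivity on a ball. Linear functionals are treated in [14].

The analytic theory for several experiments typically asks for ellipticity of the linearised problem [5, 12]. Here this means that the gradients span $\mathbb R^d$ everywhere, which needs $m\ge d$. For $d\ge3$, fixed boundary values cannot in general exclude critical points or vanishing Jacobians for all conductivities [2, 6]. The spanning condition can be enforced by sufficiently many generic or random boundary values [1, 3]. A single random experiment is known to identify finite-dimensional classes in related problems [4].

We show that ellipticity is not needed, and find the rate for every $m$:

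| | random design, $d\ge2$ | fixed design, $d\ge3$ |
|---|---|---|
| $m=1$ | $n^{-(s+1/2)/(2s+d+4)}$ | $n^{-s/(2s+d+3)}$ |
| $m=2$ | $n^{-s/(2s+d+2)}$ | $(\log n/n)^{s/(2s+d+2)}$ |
| $m\ge3$ | $n^{-s/(2s+d+2)}$ | $n^{-s/(2s+d+2)}$ |

We denote the rates in the two columns by $r_n$ and $\bar r_n$. The lower bounds hold for all designs of the given kind. Every Gaussian design attains $r_n$, provided the source is positive when $m=1$. A fixed design attains $\bar r_n$ if $\min(m,3)$ of the gradients are linearly independent on $\mathcal K$. The entry for one fixed experiment belongs to the problem studied in [17]. We include it for comparison and claim no priority for it.

The table can be understood as follows. A perturbation of $f$ of frequency $\xi$ near $x$ changes $u_{f,j}$ in proportion to $\xi\cdot\nabla u_{f,j}(x)/|\xi|^2$. Frequencies orthogonal to all $m$ gradients are therefore nearly invisible. At resolution $N$, estimating them inflates the variance by $N$ if $m=1$, by $\log N$ if $m=2$, and by a constant if $m\ge3$. For a fixed design, the least favourable $f$ is concentrated on these frequencies. For a random design they carry only a small fraction of any given $f$, and it pays to discard them.

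To make this precise we use spectral averaging, an idea from the theory of random Schrödinger operators [7, 21]. The gain for $m=1$ is akin to the half derivative gained in velocity averaging [10].

Section 2 describes the method and states the results. Section 3 bounds the error for a given design. Sections 4 and 5 apply this bound to random and fixed designs, and Section 6 proves the lower bounds. Section 7 discusses limitations.

### 1.1. Notation

We write $\varepsilon=n^{-1/2}$ and $\alpha=s-1-d/2>0$. Note that $s>2$. The symbol $\|\cdot\|$ denotes the $L_2$-norm or the corresponding operator norm, and $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm. The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $n$, of $f\in\mathcal F$ and of the frequency scales.

After rescaling, $\bar{\mathcal O}\subset(-\pi,\pi)^d$. We view functions with compact support in $\mathcal O$ as functions on the torus $\mathbb T$, and write $q(D)$ for the Fourier multiplier with symbol $q$.

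The letters $M,N,J$ denote powers of two, and sums over $M$ run over $1,2,4,\dots$. Let $\pi_M$ be the orthogonal projection onto the space $\mathcal T_M$ of trigonometric polynomials with frequencies $|\xi|\le M$. Let $E_M$ consist of those with $M/2\le|\xi|\le2M$, except that $E_1=\mathcal T_2$.

Fix a smooth radial function $\chi$ with values in $[0,1]$, equal to 1 for $|\xi|\le3/2$ and to 0 for $|\xi|\ge2$. Set $\chi_M=\chi(D/M)$, $Q_1=\chi_1$ and $Q_M=\chi_M-\chi_{M/2}$. Then $Q_M$ maps into $E_M$, and $\sum_{M\le J}Q_M=\chi_J$.

## 2. General method and main results

### 2.1. The solution map

Fix $\omega,\eta,\zeta\in C_c^\infty(\mathcal O)$ with values in $[0,1]$, such that $\omega=1$ near $\mathcal K$, $\eta=1$ near $\operatorname{supp}\omega$ and $\zeta=1$ near $\operatorname{supp}\eta$. Put $v=v_f=(\zeta u_{f,j})_{j\le m}$.

**Lemma 2.1.** *We have $\|v_f\|_{H^{s+1}}\lesssim1+\|g\|_{H^{1/2}}$. The set $\mathcal F$ is compact for the uniform norm, and for every design the map $f\mapsto v_f$ is continuous from $\mathcal F$ to $C^2(\mathbb T)^m$.*

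*Proof.* The energy estimate bounds $u=u_{f,j}$ in $H^1$ and shows that it depends continuously on $f\in L_\infty$. We have $\Delta u=(h_j-\nabla f\cdot\nabla u)/f$. Since $s-1>d/2$, the function $\nabla f/f\in H^{s-1}$ multiplies $H^r$ for $0\le r\le s-1$. Interior regularity for the Laplacian therefore raises the smoothness of $u$ step by step to $H^{s+1}_{loc}$. The other assertions follow by interpolation and Sobolev embedding. ∎

For $w\in C^2(\mathbb T)^m$ write $P_w\phi=(\nabla\cdot(\phi\nabla w_j))_{j\le m}$. Equation (1.1) gives a linear equation for $\theta=f-1$:
$$P_v\theta=\omega(h-\Delta v).\tag{2.1}$$
We solve it in two stages, using scales $N\le J$.

The first stage is a least squares fit of (2.1), related to the plug-in estimator of [20]. Let $A$ be the multiplier with symbol $\min(1,N^2/|\xi|^2)\,1\{|\xi|\le2J\}$. For $\phi\in\mathcal T_{4J}$ define
$$T_w\phi=\big(AP_w\phi,\ (I-\chi_{N/2})\phi,\ 1_{\mathcal K^c}\phi\big),\qquad b_w=\big(A[\omega(h-\Delta w)],\,0,\,0\big).$$
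The minimum-norm minimiser of $\|T_w\phi-b_w\|$ is $T_w^\dagger b_w$, where $T_w^\dagger$ is the Moore–Penrose inverse.

The second stage damps the nearly invisible components of the fit. On $E_M$ define
$$S_{M,w}\phi=\big(P_w\phi,\ M(1-\eta)\phi\big),\qquad G_{M,w}(t)=t^2I+S_{M,w}^*S_{M,w}.$$
Let $t_M=(1\vee M/N)^{s+d/2+2}$. Set $F_{M,w}=I-t_M^2G_{M,w}(t_M)^{-1}$ if $M>N$, and $F_{M,w}=I$ otherwise. The solution map is
$$e_n(u)=1+\sum_{M\le J}F_{M,w}Q_M\big(\omega T_w^\dagger b_w\big),\qquad w=\pi_{4J}(\zeta u).\tag{2.2}$$

Give each $u_j$ the flat prior on the finite-dimensional space $\zeta\mathcal T_{4J}\subset L_2(\mathcal O)$. The posterior distribution $\Pi_n(\cdot\mid Y)$ is Gaussian. Let $\hat f_n$ be the image of its mean under $e_n$. This is (2.2) with $w=\pi_{4J}(\zeta Y)$. Its computation involves $O(\log n)$ linear systems of dimension $O(J^d)$. It requires neither the boundary values nor a solver for (1.1).

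### 2.2. Rates

The probability $\Pr_f$ refers to the design and the noise jointly. Below, $L_n\to\infty$ is an arbitrary sequence.

**Theorem 2.2 (random designs).** *Let $d\ge2$.*

*(i) Let the design be Gaussian. If $m=1$, assume that $h_1>0$ on $\mathcal O$. Choose $N\asymp n^{1/(2s+d+4)}$ and $J\asymp n^{1/(2s+d+2)}$. Then*
$$\sup_{f\in\mathcal F}\Pr\nolimits_f\big(\|\hat f_n-f\|>L_nr_n\big)\to0,\qquad \sup_{f\in\mathcal F}\mathbb E_f\,\Pi_n\big(\|e_n(u)-f\|>L_nr_n\mid Y\big)\to0.$$

*(ii) For all sources, every law of the design and all estimators $\tilde f_n=\tilde f_n(g,Y)$,*
$$\liminf_{n\to\infty}\ \sup_{f\in\mathcal F}\Pr\nolimits_f\big(\|\tilde f_n-f\|\ge r_n/L_n\big)\ge1/8.$$

**Theorem 2.3 (fixed designs).** *Let $d\ge3$, fix the design, and let $k=\min(m,3)$.*

*(i) Suppose that $\nabla u_{f,1},\dots,\nabla u_{f,k}$ are linearly independent at every point of $\mathcal K$, for every $f\in\mathcal F$. Choose $\operatorname{supp}\eta$ close enough to $\mathcal K$, and $N=J\asymp\bar r_n^{-1/s}$. Then the conclusions of Theorem 2.2(i) hold with $\bar r_n$ in place of $r_n$.*

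*(ii) For all sources and every fixed design, the conclusion of Theorem 2.2(ii) holds with $\bar r_n$ in place of $r_n$.*

The hypothesis of Theorem 2.3(i) holds, for instance, if $h_j=0$ and $g_j(x)=x_j$ for $j\le k$, and $R$ is small. It also follows from the Jacobian condition of [11], imposed throughout $\mathcal F$.

For $m\le2$ we have $r_n=o(\bar r_n)$. This is no contradiction. In Theorem 2.3(ii) the unfavourable conductivities depend on the design, whereas in Theorem 2.2 the design is drawn without reference to $f$.

## 3. Analysis for a given design

Let $\mathcal V_L$ be the set of $v$ such that $\|v\|_{H^{s+1}}\le L$ and
$$\|\phi\|\le L\|P_v\phi\|\quad\text{for all }\phi\in C^1\text{ with }\operatorname{supp}\phi\subset\operatorname{supp}\omega.\tag{3.1}$$
In this section $v\in\mathcal V_L$, and constants may depend on $L$.

We use Friedrichs' commutator bounds [8]. For $q\in C_c^\infty(\mathbb R^d)$, a vector field $X$ and a function $\varphi$, uniformly in $M$,
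$$\|[q(D/M),X\cdot\nabla]\|\lesssim\|X\|_{C^1},\qquad \|[q(D/M),\varphi]\|\lesssim M^{-1}\|\varphi\|_{C^1}.\tag{3.2}$$
The Cauchy–Schwarz inequality, applied to the Fourier series, gives
$$\|\nabla^i(v-\pi_Mv)\|_\infty\lesssim M^{i-2-\alpha},\qquad i=1,2.\tag{3.3}$$

**Lemma 3.1.** *For sufficiently large $N$, all $M\le J$ and all $\phi\in\mathcal T_{4J}$,*
$$\|\phi\|\lesssim\|T_v\phi\|,\qquad \|G_{M,v}(1)^{1/2}Q_M(\omega\phi)\|\lesssim(1\vee M/N)^2\|T_v\phi\|.\tag{3.4}$$

*Proof.* Write $\phi'=\pi_N\phi$, $\phi''=\phi-\phi'$ and $\psi=\chi_N\phi$. Then $\|\phi-\psi\|\le\|\phi''\|\le\|T_v\phi\|$, and hence $\|1_{\mathcal K^c}\psi\|\le2\|T_v\phi\|$. Since $\chi_N\phi'=\phi'$,
$$P_v\psi=\chi_NP_v\phi+[P_v,\chi_N]\phi''+(I-\chi_N)P_v\phi'.$$
The first two terms are $O(\|T_v\phi\|)$, by the definition of $A$ and by (3.2). In the third we may replace $v$ by $v-\pi_{N/2}v$, because $\chi_N$ is the identity on $\mathcal T_{3N/2}$. By (3.3) this term is $O(N^{-\alpha}\|\phi\|)$.

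Apply (3.1) to $\omega\psi$. Since $\nabla\omega=0$ on $\mathcal K$, this gives $\|\psi\|\lesssim\|P_v\psi\|+\|1_{\mathcal K^c}\psi\|$. Thus $\|\phi\|\lesssim\|T_v\phi\|+N^{-\alpha}\|\phi\|$, which proves the first inequality.

For the second, (3.2) gives
$$P_vQ_M(\omega\phi)=Q_M(\omega P_v\phi)+O(\|\phi\|)=\omega Q_MP_v\phi+O(\|\phi\|).$$
The last step applies $[Q_M,\omega]\partial_i=[Q_M,\omega\partial_i]$ to the components of $\phi\nabla v_j$. Moreover $\|Q_MP_v\phi\|\le4(1\vee M/N)^2\|AP_v\phi\|$. Finally, $(1-\eta)Q_M(\omega\phi)=(1-\eta)[Q_M,\omega]\phi$ has norm $O(\|\phi\|/M)$. Combine these bounds with the first inequality. ∎

Both choices of scales in Section 2.2 satisfy, for large $n$ and some $c>0$,
$$n^c\le N\le J\le N^{5/4},\qquad \varepsilon J^{1+d/2}\lesssim J^{-s}.\tag{3.5}$$

**Proposition 3.2.** *Assume (3.5). There are $y_M\in E_M$, depending only on $f$ and $N$, with $\|y_M\|\lesssim M^{-s}$, such that*
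$$\|\hat f_n-f\|^2=O_P\big(J^{-2s}+\Sigma_1^2+\Sigma_2+\Sigma_3\big),$$
*where*
$$\Sigma_1=\sum_{N/2\le M\le J}(M/N)^2\,\langle G_{M,v}(1)^{-1}y_M,y_M\rangle^{1/2},$$
$$\Sigma_2=\sum_{N<M\le J}t_M^2\,\langle G_{M,v}(t_M)^{-1}Q_M\theta,Q_M\theta\rangle,$$
$$\Sigma_3=\varepsilon^2\sum_{M\le J}(M\vee N)^4\operatorname{tr}G_{M,v}(t_M)^{-1}.$$
*The bound holds conditionally on the design, uniformly over $f\in\mathcal F$ and designs with $v_f\in\mathcal V_L$. It also holds for the image under $e_n$ of a posterior draw.*

*Proof.* Write $\hat v=\pi_{4J}(\zeta Y)=\bar v+\varepsilon z$, where $\bar v=\pi_{4J}v$ and $z$ is centred Gaussian with covariance at most $I$. For a posterior draw $u$, the function $\pi_{4J}(\zeta u)$ has the same form, with an independent copy of $z$ added to $z$. So it suffices to treat a centred Gaussian $z\in\mathcal T_{4J}^m$ with covariance at most $2I$.

Operators without the subscript $w$ are evaluated at $w=\bar v$, and operators with a hat at $w=\hat v$. Let $\bar\theta=\pi_{4J}\theta$ and $\tilde\theta=\hat T^\dagger b_{\hat v}$.

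*Step 1: truncation of $v$.* The symbol of $A$ is at most $N/|\xi|$. Hence (3.3) shows that $\|T-T_v\|$ and $\|S_M-S_{M,v}\|$ are $O(J^{-\alpha})$ for $M\le J$. For large $n$ it follows that (3.4) holds at $\bar v$, and that $G_M(t)\asymp G_{M,v}(t)$ as quadratic forms for $t\ge1$.

*Step 2: the residual.* We have $b_{\hat v}-\hat T\bar\theta=\beta+\varepsilon Z$, where
$$\beta=\big(\beta_1,\ -(I-\chi_{N/2})\bar\theta,\ 1_{\mathcal K^c}(\theta-\bar\theta)\big),\qquad Z=-\big(A[\omega\Delta z+P_z\bar\theta],\,0,\,0\big),$$
and, by (2.1),
$$\beta_1=A\Big[\omega\Delta(v-\bar v)+\nabla\cdot\big((\theta-\bar\theta)\nabla v+\bar\theta\nabla(v-\bar v)\big)\Big].$$
Each of the three products in $\beta_1$ has a factor with all frequencies above $4J$, while $A$ keeps only frequencies up to $2J$. The other factor may therefore be replaced by its part above $2J$. The smoothness of $\omega$ and (3.3) now give
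$$\|\beta_1\|\lesssim J^{-s}+NJ^{-s}J^{-1-\alpha}\lesssim J^{-s}.$$
The third component of $\beta$ is also $O(J^{-s})$, and the second is $O(N^{-s})$.

For a test function $y$ we have $\|Ay\|_{H^2}\lesssim N^2\|y\|$, and $\|\bar\theta\|_{C^1}\lesssim1$. Integrating by parts shows that the covariance of $Z$ is at most a multiple of $N^4I$. In particular $\varepsilon\|Z\|=O_P(\varepsilon N^2J^{d/2})=O_P(NJ^{-s})$.

*Step 3: noise in the operators.* Put $\delta_n=J^{1-s}\sqrt{\log n}$ and $\delta_n'=N^{-s}+NJ^{-s}$. Since $s>2$, (3.5) gives $\delta_n\delta_n'\log n=o(J^{-s})$.

Bernstein's inequality and the Gaussian maximal inequality give $\|\nabla^iz\|_\infty=O_P(J^{i+d/2}\sqrt{\log n})$ for $i=1,2$. Thus $\|\hat T-T\|$ and $\max_{M\le J}\|\hat S_M-S_M\|$ are $O_P(\delta_n)$. With probability tending to one, $\hat T$ is therefore injective with bounded $\hat T^\dagger$, and
$$\hat T^\dagger-T^\dagger=-\hat T^\dagger(\hat T-T)T^\dagger+(\hat T^*\hat T)^{-1}(\hat T-T)^*(I-TT^\dagger).$$
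Consequently,
$$\tilde\theta=\bar\theta+T^\dagger\beta+\varepsilon T^\dagger Z+O_P(\delta_n\delta_n').$$

For $M>N$ this shows that $\|Q_M(\omega\tilde\theta)\|=O_P(\delta_n')$, uniformly in $M$. The resolvent identity and $\|G_M(t)^{-1}S_M^*\|\le1/(2t)$ give $\|\hat F_M-F_M\|\le\|\hat S_M-S_M\|/t_M$. Replacing all $\hat F_M$ by $F_M$ in (2.2) therefore costs $O_P(\delta_n\delta'_n\log n)$.

The $F_M$ are contractions of $E_M$, and the spectra of the spaces $E_M$ have bounded overlap. Also $\omega\bar\theta$ and $\chi_J\theta$ are within $O(J^{-s})$ of $\theta$. We conclude that
$$\|\hat f_n-f\|^2\lesssim O_P(J^{-2s})+\|T^\dagger\beta\|^2+\sum_{N<M\le J}\|(I-F_M)Q_M\theta\|^2+\varepsilon^2\sum_{M\le J}\|F_MQ_M\omega T^\dagger Z\|^2.\tag{3.6}$$

*Step 4: the three terms.* The first sum in (3.6) is $O(\Sigma_2)$, because $t^4G_M(t)^{-2}\le t^2G_M(t)^{-1}$.

The $M$th term of the last sum has expectation at most a multiple of $N^4\|F_MQ_M\omega T^\dagger\|_{HS}^2$. By (3.4) and $\|TT^\dagger\|\le1$,
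$$\|G_M(1)^{1/2}Q_M\omega T^\dagger\|\lesssim(1\vee M/N)^2.$$
For $M\le N$ this gives $\|Q_M\omega T^\dagger\|_{HS}^2\lesssim\operatorname{tr}G_M(1)^{-1}$. For $M>N$ write $F_M=G_M(t_M)^{-1}S_M^*S_M$, and use $\|G_M(t)^{-1}S_M^*\|_{HS}^2\le\operatorname{tr}G_M(t)^{-1}$. The last term of (3.6) thus has expectation $O(\Sigma_3)$.

Finally, $T^\dagger\beta=-\phi+O(J^{-s})$, where $\phi=(T^*T)^{-1}(I-\chi_{N/2})^2\bar\theta$. Let $y=(I-\chi_{N/2})^2\theta$, and let $y_M$ be its projection onto $E_M$. Then $\|y_M\|\lesssim M^{-s}$, and $y_M=0$ for $M<N/2$. The kernel of $\chi_{N/2}$ decays rapidly at scale $1/N$, and $\omega=1$ near $\operatorname{supp}\theta$. Hence $\|(1-\omega)y\|$ is smaller than any power of $1/N$. It follows that
$$\|T\phi\|^2=\langle y,\omega\phi\rangle+O(J^{-s}\|\phi\|)=\sum_{N/2\le M\le J}\langle y_M,Q_M(\omega\phi)\rangle+O(J^{-s}\|\phi\|).$$
By (3.4) and the Cauchy–Schwarz inequality, the right side is at most a multiple of $(\Sigma_1+J^{-s})\|T\phi\|$. Thus $\|\phi\|\lesssim\|T\phi\|\lesssim\Sigma_1+J^{-s}$. ∎

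## 4. Random designs

Let $w_k=w_{f,k}$ be $\zeta$ times the solution of (1.1) with zero source and boundary function $\psi_k$. For the design (1.3), $v_j=v_j^0+\sum_k\gamma_{jk}w_k$ with $v_j^0$ deterministic.

**Lemma 4.1.** *There are $k_0$ and $c_0>0$ such that $\max_{k\le k_0}|\xi\cdot\nabla w_k(x)|\ge c_0|\xi|$ for all $\xi\in\mathbb R^d$, $x\in\operatorname{supp}\eta$ and $f\in\mathcal F$.*

*Proof.* Fix $f$, $x$ and a unit vector $\xi$. On a small ball $B$ around $x$, solve $\nabla\cdot(f\nabla u)=0$ with the linear boundary function of slope $\xi$. By rescaling and interior estimates, $\nabla u(x)\to\xi$ as the radius tends to zero.

The Runge approximation theorem ([13]; see [1, Proposition 1]) states that, for Lipschitz $f$, every $H^1$-solution on $B$ is an $L_2(B)$-limit of $H^1$-solutions on $\mathcal O$. By interior estimates the gradients at $x$ converge too. Since the span of the $\psi_k$ is dense, $\xi\cdot\nabla w_k(x)\ne0$ for some $k$. Uniformity follows from compactness and Lemma 2.1. ∎

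Let $\Omega_L$ be the event that $v_f\in\mathcal V_L$ and $|\gamma_{jk}|\le L$ for all $j\le m$ and $k\le k_0$.

### 4.1. Stability

Part (a) of the next lemma is Richter's criterion [18]. Part (b) shows that a second random experiment removes the need for any sign condition.

**Lemma 4.2.** *Inequality (3.1) holds, with a common constant, on a $C^2$-neighbourhood of $v$ in each of the following cases.*

*(a) $\Delta v_1>0$ at every critical point of $v_1$ in $\operatorname{supp}\omega$.*

*(b) Almost surely, if $m\ge2$, the design is Gaussian and $v=v_f$ for a given $f\in\mathcal F$.*

*Consequently, under the conditions of Theorem 2.2(i), $\inf_{f\in\mathcal F}\Pr_f(\Omega_L)\to1$ as $L\to\infty$.*

*Proof.* Suppose that the assertion fails at $v$. Then there are $w^{(i)}\to v$ in $C^2$, and $\phi_i$ supported in $\operatorname{supp}\omega$, with $\|\phi_i\|=1$ and $\|P_{w^{(i)}}\phi_i\|\to0$. Let $\mu$ be a weak limit point of the probability measures $\phi_i^2\,dx$. For scalar functions,
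$$2\int\varphi\,\phi\,\nabla\cdot(\phi\nabla w)\,dx=\int\phi^2(\varphi\Delta w-\nabla w\cdot\nabla\varphi)\,dx.$$
Passing to the limit gives
$$\int(\varphi\Delta v_j-\nabla v_j\cdot\nabla\varphi)\,d\mu=0,\qquad\varphi\in C^1(\mathbb T),\ j\le m.\tag{4.1}$$
In case (a), take $j=1$ and $\varphi=e^{-\lambda v_1}$ with $\lambda$ large. The integrand is then positive on $\operatorname{supp}\omega$, a contradiction.

In case (b), condition on all coefficients except $(\gamma_{1k})_{k\le k_0}$. By Lemma 4.1, the map $(x,(\gamma_{1k}))\mapsto\nabla v_1(x)$ is a $C^1$ submersion for $x$ near $\operatorname{supp}\omega$. Apply Sard's theorem to the projection of its $k_0$-dimensional zero set onto $\mathbb R^{k_0}$. It shows that almost surely all critical points of $v_1$ in $\operatorname{supp}\omega$ are non-degenerate, and hence finite in number.

Given $g_1$, the vector $\nabla v_2(x)$ at each such point is non-degenerate Gaussian. Almost surely it therefore has a nonzero component in the positive spectral subspace of the Hessian $\nabla^2v_1(x)$, unless $x$ is a local maximum. We show that these properties contradict (4.1).

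Let $\Phi^j_t$ be the flow of $\nabla v_j$. For $\varphi\ge0$, equation (4.1) shows that $I(t)=\int\varphi\circ\Phi^j_t\,d\mu$ satisfies $|I'|\le\|\Delta v_j\|_\infty I$. Hence $\operatorname{supp}\mu$ is invariant under all these flows. Let $x$ maximise $v_1$ over $\operatorname{supp}\mu$. By invariance, $\nabla v_1(x)=0$. Write $H=\nabla^2v_1(x)$ and $p=\nabla v_2(x)$.

Suppose that $x$ is not a local maximum of $v_1$ on $\mathbb T$. Choose $t$ so large that $\langle He^{tH}p,e^{tH}p\rangle>0$. As $\tau\to0$, the points
$$\Phi^1_t\Phi^2_\tau(x)=x+\tau e^{tH}p+o(\tau)$$
lie in $\operatorname{supp}\mu$. By Taylor's formula, $v_1$ exceeds $v_1(x)$ at these points, a contradiction.

If $x$ is a local maximum, then $\Delta v_1<0$ near $x$. Take $\varphi=(v_1-v_1(x)+\delta)_+^2$ near $x$ and zero elsewhere, with $\delta>0$ small. The integrand in (4.1) is nonpositive, and negative at $x\in\operatorname{supp}\mu$. This is again a contradiction.

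If $h_1>0$, then (a) applies, because $f\Delta v_1=h_1$ at critical points in $\operatorname{supp}\omega$. To prove the last assertion, let $f_i\to f$ in $\mathcal F$ and $L_i\to\infty$. By Lemma 2.1 and (a) or (b), almost surely $v_{f_i}\in\mathcal V_{L_i}$ for all large $i$. Hence $\Pr_{f_i}(\Omega_{L_i})\to1$, and compactness of $\mathcal F$ completes the proof. ∎

### 4.2. Spectral averaging

Define
$$\Gamma_m(\tau)=\int_0^\infty e^{-\tau^2r}(1+r)^{-m/2}\,dr.$$
This is essentially the Green function at the origin of Brownian motion in $\mathbb R^m$, smoothed at unit scale and killed at rate $\tau^2$. For bounded $\tau$,
$$\Gamma_1(\tau)\asymp1/\tau,\qquad\Gamma_2(\tau)\asymp\log(2+1/\tau),\qquad\Gamma_m(\tau)\asymp1\quad(m\ge3).\tag{4.2}$$
For all $\tau>0$ we have $\Gamma_m(\tau)\gtrsim(1\vee\tau)^{-2}$, and $\Gamma_m(c\tau)\le c^{-2}\Gamma_m(\tau)$ if $0<c\le1$.

The next lemma is a Wegner-type estimate for several non-commuting operators. Its proof adapts the path integral proof of the diamagnetic inequality [19].

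**Lemma 4.3.** *Let $H,B_1,\dots,B_m$ be Hermitian matrices with $0<\lambda I\le H\le\Lambda I$, and let $\gamma_1,\dots,\gamma_m$ be i.i.d. $N(0,1)$. Then, for $t>0$,*
$$\mathbb E\Big(t^2I+\sum_j(\gamma_jH+B_j)^2\Big)^{-1}\le\lambda^{-2}\,\Gamma_m\big(t/\sqrt{\lambda\Lambda}\big)\,I.$$

*Proof.* Put $C_j=H^{-1/2}B_jH^{-1/2}$, $C=\sum_j(\gamma_j+C_j)^2$ and $\tau^2=t^2/(\lambda\Lambda)$. Since
$$(\gamma_jH+B_j)^2=H^{1/2}(\gamma_j+C_j)H(\gamma_j+C_j)H^{1/2},$$
the matrix to be inverted is at least $\lambda H^{1/2}(\tau^2+C)H^{1/2}$. Inversion reverses this order, and $(\tau^2+C)^{-1}=\int_0^\infty e^{-\tau^2r}e^{-rC}\,dr$. It therefore suffices to prove that $\|\mathbb Ee^{-rC}\|\le(1+2r)^{-m/2}$.

By the Lie product formula,
$$e^{-rC}=\lim_{p\to\infty}\Big(\prod_je^{-r(\gamma_j+C_j)^2/p}\Big)^p.$$
Write each factor as $\mathbb E'e^{i\rho(\gamma_j+C_j)}$, with independent variables $\rho\sim N(0,2r/p)$. The whole product becomes $\mathbb E'[e^{i\gamma\cdot W}U]$, where $W\sim N(0,2rI_m)$ and $U$ is a random unitary matrix that does not involve $\gamma$. Integration over $\gamma$ gives $\mathbb E'[e^{-|W|^2/2}U]$. Its norm is at most $\mathbb E'e^{-|W|^2/2}=(1+2r)^{-m/2}$. Let $p\to\infty$ by dominated convergence. ∎

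**Lemma 4.4.** *For a Gaussian design, uniformly in $f\in\mathcal F$, $M\ge1$ and $t\ge1$,*
$$\mathbb E\big[1_{\Omega_L}G_{M,v}(t)^{-1}\big]\le C_L\,M^{-2}\,\Gamma_m(t/M)\,I.$$

*Proof.* The case $M=1$ follows from $G_{M,v}(t)\ge t^2I$. For $M\ge2$ we complexify all spaces and localise in position and direction.

For a small $\delta>0$, write $\eta=\sum_a\eta_a$ as a finite sum of smooth functions supported in balls $B(x_a,\delta)$, with $x_a\in\operatorname{supp}\eta$. Choose finitely many $q_b\in C_c^\infty(\mathbb R^d)$ whose sum is 1 on $1/2\le|\xi|\le2$, with $q_b$ supported in a sector
$$\{1/4\le|\xi|\le4,\ |\xi/|\xi|-\xi_b|\le\delta\},\qquad|\xi_b|=1.$$
For $\nu=(a,b)$, let $\pi^\nu$ be the projection onto the frequencies in $M$ times this sector. For $\phi\in E_M$ put $\phi_\nu=q_b(D/M)(\eta_a\phi)$. Then, for $y\in E_M$,
$$\langle y,\phi\rangle=\langle y,(1-\eta)\phi\rangle+\sum_\nu\langle\pi^\nu y,\phi_\nu\rangle.\tag{4.3}$$

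Fix $\nu$. By Lemma 4.1, there is $k\le k_0$ with $|\xi_b\cdot\nabla w_k(x_a)|\ge c_0$. Changing the signs of $w_k$ and the $\gamma_{jk}$ if necessary, we may take this inner product to be positive. Let $\tilde\eta$ be a cutoff equal to 1 on $B(x_a,\delta)$ and supported in $B(x_a,2\delta)$. Define
$$X=\nabla w_k(x_a)+\tilde\eta\,\big(\nabla w_k-\nabla w_k(x_a)\big),\qquad X_j=\gamma_{jk}X+\nabla(v_j-\gamma_{jk}w_k).$$
Then $X_j=\nabla v_j$ on $B(x_a,\delta)$, and $\|X_j\|_{C^1}\le C_L$ on $\Omega_L$.

For a real vector field $X$, the operator $D_X=-i(X\cdot\nabla+\tfrac12\nabla\cdot X)$ is symmetric, with quadratic form $\operatorname{Re}\langle-iX\cdot\nabla\phi,\phi\rangle$. Our field $X$ is uniformly within $O(\delta)$ of the constant $\nabla w_k(x_a)$. For small $\delta$, independent of $f$ and $M$, the compression $H=\pi^\nu D_X\pi^\nu$ therefore satisfies $cM\le H\le CM$ on the range of $\pi^\nu$. Furthermore,
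$$\pi^\nu D_{X_j}\pi^\nu=\gamma_{jk}H+B_j,$$
where the $B_j$ are Hermitian and independent of $(\gamma_{1k},\dots,\gamma_{mk})$. Let $G_\nu=t^2I+\sum_j(\gamma_{jk}H+B_j)^2$. Lemma 4.3, applied conditionally on the $B_j$, gives
$$\mathbb E\,G_\nu^{-1}\lesssim M^{-2}\Gamma_m(t/M)\,I.\tag{4.4}$$

On $\Omega_L$, (3.2) gives
$$D_{X_j}\phi_\nu=-i\,q_b(D/M)\big[\eta_a\nabla\cdot(\phi\nabla v_j)\big]+O(\|\phi\|).$$
Since $t\ge1$, it follows that $\|G_\nu^{1/2}\phi_\nu\|\le C_L\|G_{M,v}(t)^{1/2}\phi\|$. Also $\|(1-\eta)\phi\|\le(M\vee t)^{-1}\|G_{M,v}(t)^{1/2}\phi\|$. Insert these bounds in (4.3) and maximise over $\phi$. On $\Omega_L$ we obtain
$$\langle G_{M,v}(t)^{-1}y,y\rangle\le C_L\Big((M\vee t)^{-2}\|y\|^2+\sum_\nu\langle G_\nu^{-1}\pi^\nu y,\pi^\nu y\rangle\Big).$$
The number of indices $\nu$ is bounded. Take expectations and use (4.4). ∎

### 4.3. Proof of Theorem 2.2(i)

The vectors $y_M$ and $Q_M\theta$ in Proposition 3.2 do not depend on the design, so Lemma 4.4 applies to them. We have $\dim E_M\lesssim M^d$, and $t_M\asymp\varepsilon M^{s+d/2+2}$ for $M>N$. Hence
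$$\mathbb E1_{\Omega_L}\Sigma_1\lesssim\sum_{M\ge N/2}(M/N)^2M^{-s-1}\Gamma_m(1/M)^{1/2}\lesssim N^{-s-1}\Gamma_m(1/N)^{1/2},$$
$$\mathbb E1_{\Omega_L}(\Sigma_2+\Sigma_3)\lesssim\varepsilon^2N^4\sum_{M\le N}M^{d-2}\Gamma_m(1/M)+\varepsilon^2\sum_{N<M\le J}M^{d+2}\Gamma_m(t_M/M).\tag{4.5}$$

Let $m=1$, so that $r_n\asymp N^{-s-1/2}$. By (4.2), the first bound is $O(r_n)$. The first term of (4.5) is of order $\varepsilon^2N^{d+3}\asymp r_n^2$. The second is at most a multiple of
$$\varepsilon^2\sum_{M>N}M^{d+3}/t_M\asymp\varepsilon\sum_{M>N}M^{-\alpha}\lesssim\varepsilon N^{-\alpha}\asymp r_n^2.$$
Also $J^{-s}\lesssim r_n$, because $\alpha>0$.

Let $m\ge2$, so that $r_n\asymp J^{-s}$. Since $t_M/M\asymp(M/J)^{s+d/2+1}$, the second term of (4.5) is at most a multiple of
$$\varepsilon^2\sum_{M\le J}M^{d+2}\log(2J/M)\lesssim\varepsilon^2J^{d+2}\asymp r_n^2.$$
The first term of (4.5) and the square of the bound on $\Sigma_1$ are $O(N^{-2s-2}\log^2N)$. This is $o(r_n^2)$, because $(s+1)/(2s+d+4)>s/(2s+d+2)$.

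In both cases, Proposition 3.2 and Markov's inequality show that the error is $O_P(r_n)$ on $\Omega_L$, uniformly in $f$. Let $L\to\infty$ and use Lemma 4.2. ∎

## 5. Fixed designs

*Proof of Theorem 2.3(i).* By compactness we can choose $\eta$ so that the fields $X_j=\nabla v_j$, $j\le k$, are uniformly independent on $\operatorname{supp}\eta$ for all $f\in\mathcal F$. By Lemma 4.2(a) and compactness, all $v_f$ belong to one set $\mathcal V_L$. Since $N=J$, we have $\Sigma_1\lesssim N^{-s}$ and $\Sigma_2=0$. It remains to bound $\Sigma_3$.

Let $\mathcal N(t)$ be the number of eigenvalues of $G_{M,v}(1)$ not exceeding $t^2$, where $1\le t\le M/4$. Every $\phi$ in the span of the corresponding eigenfunctions satisfies $\|X_j\cdot\nabla\phi\|\lesssim t\|\phi\|$ and $\|(1-\eta)\phi\|\le\|\phi\|/4$.

Let $\Phi(\tau,x)=\Phi^1_{\tau_1}\cdots\Phi^k_{\tau_k}(x)$, where $\Phi^j$ is the flow of $X_j$. For $\tau$ uniformly distributed on $[0,c/t]^k$, define
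$$\mathcal M\phi(x)=\eta(x)\,\mathbb E\,\phi(\Phi(\tau,x)).$$
The flows have Jacobians bounded above and below, so
$$\|\phi-\phi\circ\Phi(\tau,\cdot)\|\lesssim\sum_j\tau_j\|X_j\cdot\nabla\phi\|.$$
For small $c$ it follows that $\|\mathcal M\phi\|\ge\|\phi\|/2$ on the span above. Thus $\mathcal N(t)\le4\|\mathcal M|_{E_M}\|_{HS}^2$.

For small $c$ and $x\in\operatorname{supp}\eta$, the derivative $\partial_\tau\Phi$ is close to the matrix with columns $X_j(x)$. Hence $|\Phi(\tau,x)-\Phi(\tau',x)|\gtrsim|\tau-\tau'|$. Let $\tau'$ be an independent copy of $\tau$. The Gaussian bound for the heat kernel on $\mathbb T$ gives
$$\mathcal N(t)\lesssim\int\eta(x)^2\sum_{\xi\in\mathbb Z^d}e^{-|\xi|^2/M^2}\big|\mathbb Ee^{i\xi\cdot\Phi(\tau,x)}\big|^2dx\lesssim M^d\,\mathbb Ee^{-c'M^2|\tau-\tau'|^2}\lesssim M^d(t/M)^k.$$
For $t>M/4$ we use $\mathcal N(t)\lesssim M^d$. Then
$$\operatorname{tr}G_{M,v}(1)^{-1}=2\int_1^\infty\mathcal N(t)\,t^{-3}\,dt\lesssim M^{d-2}\Gamma_k(1/M).$$
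Since $d\ge3$, summation over $M$ gives $\Sigma_3\lesssim\varepsilon^2N^{d+2}\Gamma_k(1/N)\asymp N^{-2s}\asymp\bar r_n^2$. Proposition 3.2 completes the proof. ∎

## 6. Lower bounds

Fix a design. Let $u^0=(u_j^0)$ be the solutions for $f=1$, which are smooth in $\mathcal O$, and write $P=P_{u^0}$. Constants may now depend on the design. We first show that, for $f$ and $f+\phi$ in $\mathcal F$,
$$\|u_{f+\phi}-u_f\|\lesssim\|P\phi\|_{H^{-2}(\mathbb R^d)}+\|\phi\|_\infty\|f-1\|.\tag{6.1}$$
The difference on the left solves the zero-boundary problem with conductivity $f+\phi$ and source
$$-P\phi-\nabla\cdot\big(\phi\nabla(u_f-u^0)\big).$$
Both terms are supported in $\mathcal K$. Duality and interior $H^2$-regularity bound the contribution of the first. For the second use the energy estimate, which also gives $\|\nabla(u_f-u^0)\|\lesssim\|f-1\|$.

The next lemma is a version of Assouad's argument for Gaussian priors.

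**Lemma 6.1.** *Let $\theta_0$ be a centred Gaussian element of $H^s$, supported in $\mathcal K$, with Cameron–Martin norm $\|\cdot\|_{\mathbb H}$, and suppose that $\mathbb E\|\theta_0\|_{H^s}^2\le C_0$ and $\mathbb E\|\theta_0\|^2\le C_0N^{-2s}$. Let $\phi_i$ be finitely many $L_2$-orthonormal functions supported in $\mathcal K$, and let $\sigma_i>0$ satisfy*
$$\sigma_i\|\phi_i\|_{\mathbb H}\le C_1,\qquad\sqrt n\,\sigma_i\big(\|P\phi_i\|_{H^{-2}}+N^{-s}\|\phi_i\|_\infty\big)\le C_1.\tag{6.2}$$
*There are $c_0>0$, depending only on $C_0$ and $\mathcal F$, and $c>0$, depending also on $C_1$ and the design, with the following property. Under the prior $f=1+c_0\theta_0$, every estimator satisfies*
$$\Pr\Big(f\in\mathcal F,\ \|\tilde f-f\|^2\ge c\sum_i\sigma_i^2\Big)\ge1/8.$$

*Proof.* Write $\theta=c_0\theta_0$. For small $c_0$, the set $\mathcal A=\{\theta:1+\theta\in\mathcal F,\ \|\theta\|\le N^{-s}\}$ has prior probability at least $0.99$. If $1+\theta\notin\mathcal F$, give the data the law they have under $f=1$.

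Let $\delta_i=c'\sigma_i$ with $c'$ small. By (6.2), shifting the prior by $\pm\delta_i\phi_i$ changes it by at most $0.01$ in total variation. Thus $\theta$ and $\theta+\delta_i\phi_i$ both lie in $\mathcal A$ with probability at least $0.97$. In that case, (6.1) and (6.2) show that the two laws of the data differ by at most $0.01$. The joint laws of $(\theta,Y)$ and $(\theta-\delta_i\phi_i,Y)$ are therefore within total variation distance $1/2$.

Let $A_i=\{|\langle\tilde f-f,\phi_i\rangle|<\delta_i/2\}$. The corresponding event for $(\theta-\delta_i\phi_i,Y)$ is disjoint from $A_i$. Hence $\Pr(A_i^c)\ge1/4$.

The variable $U=\sum_i\delta_i^21_{A_i^c}/\sum_i\delta_i^2$ takes values in $[0,1]$ and has mean at least $1/4$. So $\Pr(U\ge1/8)\ge1/7$. Bessel's inequality gives $\|\tilde f-f\|^2\ge U\sum_i\delta_i^2/4$, and $1/7-0.01>1/8$. ∎

We use two families of functions. Fix a ball $B$ with closure in the interior of $\mathcal K$, and $\kappa\in C_c^\infty((-1,1)^d)$ with $\sum_{l\in\mathbb Z^d}\kappa^2(\cdot+l)=1$. The functions $\sqrt2\,\kappa(y)\cos(2\pi l\cdot y)$, for nonzero $l\in\mathbb Z^d$ taken up to sign, are orthonormal. Both families below satisfy $\|\phi\|_{H^r}\lesssim N^r$ for every $r\ge0$.

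**Streamline waves ($m=1$).** There is a smooth chart $y=(y_1,y')$ from an open subset of $B$ onto $(-1,1)^d$ with $\nabla u_1^0\cdot\nabla y'=0$. If $\nabla u_1^0$ does not vanish identically on $B$, use a flow box. Otherwise use any affine chart. For $l\in\mathbb Z^{d-1}$ with $N\le|l|\le2N$, up to sign, put
$$\phi_l=\sqrt2\,|\det Dy|^{1/2}\kappa(y)\cos(2\pi l\cdot y').$$
These are $\asymp N^{d-1}$ uniformly bounded orthonormal functions. Since the phase is constant along streamlines, $P\phi_l=a\cos(2\pi l\cdot y')$ for a fixed smooth, compactly supported $a$. Two integrations by parts in $y'$ give
$$\|P\phi_l\|_{H^{-2}}+N^{-s}\|\phi_l\|_\infty\lesssim N^{-2}.\tag{6.3}$$

**Wave packets (any $m$).** Let $\ell=N^{-1/d}$, and choose $\asymp\ell^{-d}$ disjoint cubes $x_a+(-\ell,\ell)^d$ in $B$. For $\xi\in(2\pi/\ell)\mathbb Z^d$ with $N\le|\xi|\le2N$, up to sign, put
$$\phi_{a,\xi}(x)=\sqrt2\,\ell^{-d/2}\kappa\big((x-x_a)/\ell\big)\cos\big(\xi\cdot(x-x_a)\big).$$
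These are $\asymp N^d$ orthonormal functions, bounded by a multiple of $N^{1/2}$. Let $W_a$ be any subspace orthogonal to all $\nabla u_j^0(x_a)$, and put
$$t_{a,\xi}=N\ell+\operatorname{dist}(\xi,W_a).$$

On the cube, $|\xi\cdot\nabla u_j^0|\lesssim t_{a,\xi}$, and $\ell^{-1}\le N\ell$. Each component of $P\phi_{a,\xi}$ is therefore of the form $\operatorname{Re}(\rho\,e^{i\xi\cdot x})$, with $\|\rho\|_{H^p}\lesssim t_{a,\xi}\ell^{-p}$ for integers $p\ge0$. Its Fourier transform on $\{|\cdot|\le N/2\}$ has norm at most a multiple of $t_{a,\xi}(N\ell)^{-4}\le t_{a,\xi}N^{-2}$. Since also $t_{a,\xi}\ge N^{1/2}$,
$$\|P\phi_{a,\xi}\|_{H^{-2}}+N^{-s}\|\phi_{a,\xi}\|_\infty\lesssim N^{-2}t_{a,\xi}.\tag{6.4}$$

*Proof of Theorem 2.2(ii).* The prior must not depend on the design. Take $\omega_0\in C_c^\infty$ supported in $\mathcal K$ and equal to 1 on $B$, and an integer $p$ with $2p>s+d/2$. For a white noise $\dot{\mathbb W}$ on $\mathbb T$, let
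$$\theta_0=N^{-s-d/2}\,\omega_0\,(I-\Delta/N^2)^{-p}\,\dot{\mathbb W}.$$
Then $\mathbb E\|\theta_0\|_{H^r}^2\lesssim N^{2r-2s}$ for $r=0$ and $r=s$. Every function in the two families satisfies
$$\|\phi\|_{\mathbb H}\le N^{s+d/2}\|(I-\Delta/N^2)^p\phi\|\lesssim N^{s+d/2}.$$
We take $\sigma_i=N^{-s-d/2}$.

For $m\ge2$ use the wave packets, with $W_a=\{0\}$ and $N\asymp n^{1/(2s+d+2)}$. Then (6.4) gives (6.2), and $\sum_i\sigma_i^2\asymp N^{-2s}\asymp r_n^2$.

For $m=1$ use the streamline waves, with $N\asymp n^{1/(2s+d+4)}$. Then (6.3) gives (6.2), and $\sum_i\sigma_i^2\asymp N^{-2s-1}\asymp r_n^2$.

For each value of the design, Lemma 6.1 shows that the conditional probability of $\{f\in\mathcal F,\ \|\tilde f_n-f\|\ge r_n/L_n\}$ is at least $1/8$ for all large $n$. The prior is the same for all designs. Fatou's lemma, applied to the integral over the design, gives the result. ∎

*Proof of Theorem 2.3(ii).* The case $m\ge3$ is contained in Theorem 2.2(ii). For $m\le2$ let $N\asymp\bar r_n^{-1/s}$ and $\theta_0=\sum_i\sigma_iZ_i\phi_i$, with $Z_i$ i.i.d. $N(0,1)$. Then $\sigma_i\|\phi_i\|_{\mathbb H}=1$. By Lemma 6.1, it suffices to verify the second inequality of (6.2) together with $\sum_i\sigma_i^2\asymp N^{-2s}$.

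For $m=1$ use the streamline waves with $\sigma_l=\varepsilon N^2$. Then (6.3) gives (6.2), and $\sum_l\sigma_l^2\asymp\varepsilon^2N^{d+3}\asymp N^{-2s}$.

For $m=2$ use the wave packets, with $\dim W_a=d-2\ge1$ and $\sigma_{a,\xi}=\varepsilon N^2/t_{a,\xi}$. Then (6.4) gives (6.2). The numbers $t_{a,\xi}$ vary by a bounded factor over a lattice cell. Hence
$$\sum_{a,\xi}t_{a,\xi}^{-2}\asymp N^{d-2}\int_{\xi'\in\mathbb R^2,\ |\xi'|\le N}\frac{d\xi'}{(N\ell+|\xi'|)^2}\asymp N^{d-2}\log N.$$
Thus $\sum\sigma_{a,\xi}^2\asymp\varepsilon^2N^{d+2}\log N\asymp N^{-2s}$. ∎

## 7. Discussion

The two-step approach of [11] attains the minimax rate in Darcy's problem once the solution map is regularised as in (2.2). With several measurements the numerator of the exponent improves from $s-1$ to $s$. Two random experiments replace the $d$ experiments and the Jacobian condition required there.

The results have limitations. The upper bounds hold in probability, and we do not bound the expected loss over the design. The scales in (2.2) use the smoothness $s$, and we have not treated adaptation or the coverage of credible sets. We assume white noise and a conductivity that is known near the boundary.

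Two cases of the design problem remain open here. For one random experiment whose source vanishes or changes sign, we prove only the lower bound. For fixed designs with degenerate gradients, $\bar r_n$ is a lower bound that need not be attained.
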